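# The inverse problem for many-body mean-field Ising models: one inversion formula for the whole phase diagram, with optimal error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the inverse problem for mean-field Ising models with any fixed number of populations and interactions of any fixed order $p$. The couplings are given by a linear system whose error is exponentially small in the number $N$ of spins, uniformly over bounded couplings. Critical points, coexistence and metastability need no separate treatment. With $M\le e^{cN}$ independent configurations the formula has error of order $\sqrt{N^{p-2}/M}$, which is optimal in the worst case. We also find the optimal error at individual points of the phase diagram. For the cubic model it is $N^{1/2}M^{-1/2}$ in a regular phase, $N^{-1/4}M^{-1/2}$ at a critical point and $N^{-1/2}M^{-1/2}$ at coexistence.

## I. Introduction

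This paper concerns the inverse problem for mean-field Ising models with many-body interactions. One observes $M$ independent configurations of $N$ spins and wants to recover the couplings and fields that generated them. In applications the spins are often divided into populations, and the phase of the system is not known in advance.

Contucci, Osabutey and Vernia [1] treated the one-population cubic model. They expressed its parameters $(K,J,h)$ through the infinite-volume magnetization, susceptibility and third cumulant, and tested the resulting estimators numerically. Their formulas exclude the critical point and require the data to be clustered when the magnetization is bimodal. They left the critical point and the multi-populated model as open problems.

For pair interactions, clustering is developed in [2,3], and [3] gives special formulas that hold only at the Curie–Weiss critical point. For two interacting populations, Ref. [4] proves recovery of the pair couplings at high temperature and of the equilibrium magnetizations at low temperature.

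The phase diagram of the cubic model is now known [5,6]. So are the limit laws of the maximum likelihood estimator of *one* parameter from *one* configuration, the other parameters being given [6–9]. Joint estimation from one configuration is in general impossible in homogeneous models, though it can succeed in inhomogeneous ones [10,11]. These works do not determine the error of joint reconstruction as a function of $N$ and $M$.

We prove three results. Theorem 1 is an explicit inversion formula with exponentially small error, valid for every interaction order, number of populations and phase. It answers both questions left in [1]. Theorem 2 shows that its empirical version has the optimal worst-case error. Theorem 3 identifies the optimal error at a given point of the phase diagram, under a hypothesis satisfied by every one-population model. It quantifies the observation that models are easier to distinguish near a phase transition [12].

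For continuous densities, linear estimating equations obtained by integration by parts are due to Cobb, Koppstein and Chen [13] and, as score matching, to Hyvärinen [14]. Their statistical performance is studied in [15]. Here the magnetization lives on a lattice and the moment matrix degenerates as $N$ grows, in a way that depends on the phase. We handle the lattice with the classical contour argument for the trapezoidal rule [16]. We remove the dependence on the phase by conditioning on a noisy copy of the magnetization, as in the Hubbard–Stratonovich transformation and stochastic localization [17]. The lower bounds use Le Cam's two-point method [18].

Section II introduces the model and proves the inversion formula. Section III establishes its statistical robustness. Section IV treats regular, critical and coexisting solutions individually, and Section V concludes.

## II. Inverse problem for the multi-populated mean-field Ising model

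Divide $N$ spins $\sigma_i=\pm1$ into $r$ populations of sizes $N_a=\alpha_aN$, with $\alpha_a\ge\alpha>0$. Let $m=(m_1,\dots,m_r)$ be their magnetizations. Write $\mathcal P_j$ for the real polynomials in $m$ of degree at most $j$, and $\|f\|$ for the Euclidean norm of the coefficients of $f$. The Hamiltonian is

$$H_N(\sigma)=-N\,U(m(\sigma)),\qquad U\in\mathcal P_p,\quad p\ge2 .$$

We denote by $\omega$ the expectation under the Boltzmann–Gibbs measure $e^{-H_N}/Z_N$.

Let $v(m)$ be the column of all monomials of degree at most $p-1$. The *couplings* $\theta=(\theta_1,\dots,\theta_r)$ are defined by

$$\partial_aU=\theta_a\cdot v .$$

They determine $U$ up to an irrelevant constant and range over a linear space $\Theta$. In the cubic model of [1], $r=1$, $U=Km^3/3+Jm^2/2+hm$ and $\theta=(h,J,K)$.

In Sections II and III we assume only that $|\theta|\le B$, for an arbitrary $B>0$. The positive constants $c,C$ may change from line to line and depend only on $(p,r,\alpha,B)$. The size $N$ exceeds a constant of the same kind. The symbol $\asymp$ denotes equality up to such constants, and $\preceq$ is the order of symmetric matrices.

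Put $n_a^\pm=N_a(1\pm m_a)/2$. The magnetization takes values in a lattice with mesh $2/N_a$ in direction $a$. Its law is $e^{\Lambda(m)}/Z_N$, where

$$\Lambda(m)=NU(m)+\sum_a\log\frac{\Gamma(1+N_a)}{\Gamma(1+n_a^+)\Gamma(1+n_a^-)} .$$

This expression also makes sense off the lattice. With $\Psi=\Gamma'/\Gamma$,

$$\partial_a\Lambda=N(\partial_aU-\ell_a),\qquad \ell_a=\frac{\alpha_a}{2}\big[\Psi(1+n_a^+)-\Psi(1+n_a^-)\big].\tag{1}$$

On the lattice, $\ell_a$ is a difference of harmonic sums:

$$\ell_a=\frac{\alpha_a}{2}\Big(\sum_{j=1}^{n_a^+}\frac1j-\sum_{j=1}^{n_a^-}\frac1j\Big).$$

It is a finite-size version of $\alpha_a\tanh^{-1}m_a$ and does not involve the couplings. Define the observable averages

$$G=\omega(vv^{T}),\qquad b_a=\omega\big(\ell_av-N^{-1}\partial_av\big).\tag{2}$$

**Theorem 1.** *For all $|\theta|\le B$ we have $G\succeq cN^{1-p}\,\mathrm{Id}$ and*

$$|G^{-1}b_a-\theta_a|\le Ce^{-cN},\qquad a=1,\dots,r.$$

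For the cubic model the formula reads

$$
\begin{pmatrix}h\\J\\K\end{pmatrix}=
\begin{pmatrix}1&\omega(m)&\omega(m^2)\\ \omega(m)&\omega(m^2)&\omega(m^3)\\ \omega(m^2)&\omega(m^3)&\omega(m^4)\end{pmatrix}^{-1}
\begin{pmatrix}\omega(\ell)\\ \omega(m\ell)-1/N\\ \omega(m^2\ell)-2\omega(m)/N\end{pmatrix}+O(e^{-cN}).\tag{3}
$$

### A. Reduction to a single peak

Let $\eta>0$ be such that each spin takes either value with conditional probability at least $4\eta$, whatever the other spins are. Such a constant exists because a spin flip changes $H_N$ by at most $C$. Revealing the spins one at a time shows that each $n_a^\pm$ stochastically dominates a binomial variable with parameters $(N_a,4\eta)$. With $Q_j=[-1+j\eta,1-j\eta]^r$, Hoeffding's inequality gives $\mathbb P(m\notin Q_4)\le Ce^{-cN}$.

The series $\Psi'(1+z)=\sum_{j\ge1}(z+j)^{-2}$ shows that $\ell_a$ is increasing in $m_a$, and that $|\Psi'(1+z)|\le1/\mathrm{Re}\,z$ for $\mathrm{Re}\,z>0$. Also $\ell_a(0)=0$ and $|\ell_a(\pm1)|\le C\log N$. Therefore:

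- On $Q_0$, we have $\nabla^2\Lambda\preceq CN\,\mathrm{Id}$ and $|\nabla\Lambda|\le CN\log N$.
- For $\mathrm{Re}\,m\in Q_1$ and $|\mathrm{Im}\,m|\le1$, the function $\Lambda$ is holomorphic and its first and second derivatives are $O(N)$.

Choose a constant $\tau\ge1$ such that $\nabla^2\Lambda\preceq(\tau N/2)\mathrm{Id}$ on $Q_0$ and $|\nabla\Lambda|\le\eta\tau N/4$ on $Q_1$. Let $\xi$ be a standard Gaussian vector independent of the spins, and set

$$Y=m+\xi/\sqrt{\tau N}.$$

This variable is used only in the proofs. For some constant $c_0>0$,

$$\mathbb P(Y\notin Q_3)\le Ce^{-c_0N}.\tag{4}$$

Given $Y=y$, the law of $m$ is proportional to $e^{\Lambda_y}$, where

$$\Lambda_y(m)=\Lambda(m)-\frac{\tau N}{2}\sum_a(m_a-y_a)^2 .$$

We write $\langle\cdot\rangle_y$ and $\mathrm{Var}_y$ for expectation and variance under this law.

**Lemma 1.** *For $y\in Q_3$ and $f\in\mathcal P_{p-1}$:*

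(a) $\langle f^2\rangle_y\ge cN^{1-p}\|f\|^2$;

(b) $\langle(\partial_af+f\partial_a\Lambda_y)^2\rangle_y\le CN\langle f^2\rangle_y$;

(c) $\mathrm{Var}_y(f^2)\le CN^{-1}\|f\|^2\langle f^2\rangle_y$;

(d) $|\langle\partial_af+f\partial_a\Lambda_y\rangle_y|\le Ce^{-cN}\|f\|$.

*Proof.* On $Q_0$ we have $\nabla^2\Lambda_y\preceq-(\tau N/2)\mathrm{Id}$. If $x$ maximizes $\Lambda_y$ on $Q_0$, then

$$0\le\Lambda_y(x)-\Lambda_y(y)\le\frac{\tau N}{4}\big(\eta|x-y|-|x-y|^2\big).$$

Hence $x\in Q_2$ and $\nabla\Lambda_y(x)=0$. Put $w=\sqrt N(m-x)$. Taylor's formula gives

$$\Lambda_y(m)-\Lambda_y(x)\le-c|w|^2\ \text{ on }Q_0,\qquad \Lambda_y(m)-\Lambda_y(x)\ge-C|w|^2\ \text{ on }Q_1.\tag{5}$$

The variable $w$ lies on a lattice with mesh of order $N^{-1/2}$, so $\sum_me^{\Lambda_y(m)-\Lambda_y(x)}\asymp N^{r/2}$. Each moment of $w$ is therefore bounded, and each lattice point with $w\in[-1,1]^r$ has probability at least $cN^{-r/2}$.

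Write $f(m)=g(w)$. The Riemann sums of $g^2$ on $[-1,1]^r$ converge to its integral uniformly over $\|g\|=1$. Equivalence of norms in finite dimension then gives

$$\langle f^2\rangle_y\asymp\|g\|^2.\tag{6}$$

Since $\|f\|\le CN^{(p-1)/2}\|g\|$, we obtain (a).

On $Q_1$ we have $|\nabla\Lambda_y|\le C\sqrt N|w|$. Outside $Q_1$ we have $|w|\ge\eta\sqrt N$ and $|\nabla\Lambda_y|\le CN\log N$. Thus $|\nabla\Lambda_y|\le C\sqrt N(1+|w|^2)$ throughout $Q_0$. Together with $\partial_af=\sqrt N\,\partial_ag$ and (6), this proves (b).

For (c), use $\mathrm{Var}_y(f^2)\le\langle(f^2-f(x)^2)^2\rangle_y$, estimate (6), and

$$|f(m)-f(x)|\le CN^{-1/2}\|f\|\,|w|,\qquad |f(m)+f(x)|\le C\|g\|(1+|w|)^{p-1}.$$

For (d), put $F=fe^{\Lambda_y-\Lambda_y(x)}$. It suffices to show that $\sum_m\partial_aF(m)=O(e^{-cN}\|f\|)$. Let $u\le1-\eta$ be the largest midpoint between consecutive lattice values of $m_a$. Then $-u$ is also a midpoint, and both are at distance at least $\eta/2$ from $x_a$. By (5), the points with $m\notin Q_1$ or $|m_a|>u$ contribute $O(e^{-cN}\|f\|)$.

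Fix the other coordinates in $[-1+\eta,1-\eta]$, and regard $F$ as a function of the complex variable $m_a=z=s+it$. Expand $\Lambda_y$ in the imaginary direction. Its linear term is purely imaginary, so

$$|F(z)|+|F'(z)|\le CN\|f\|\,e^{-c_1N(s-x_a)^2+C_1Nt^2},\qquad |s|\le u,\ |t|\le1.\tag{7}$$

Choose a constant $t_0\in(0,1]$ with $C_1t_0^2\le\min\{\pi\alpha t_0/2,\,c_1\eta^2/8\}$. The function $q(z)=e^{i\pi N_a(1+z)}$ equals $1$ exactly at the lattice points. The residue theorem on the rectangle $|s|\le u$, $|t|\le t_0$ gives

$$\frac2{N_a}\sum_{|m_a|<u}F'(m_a)=\oint\frac{F'(z)}{q(z)-1}\,dz .$$

On the upper half of the contour write $1/(q-1)=-1+q/(q-1)$. The term $-1$ contributes $F(u)-F(-u)$, which is $O(e^{-cN}\|f\|)$.

The remaining kernel is $q/(q-1)$ on the upper half and $1/(q-1)$ on the lower half. On the horizontal sides its modulus is at most $2e^{-\pi N_at_0}$. On the vertical sides $q$ is negative, so the modulus is at most $1$. By (7) and the choice of $t_0$, every side contributes $O(e^{-cN}\|f\|)$. Summing over the at most $(N+1)^{r-1}$ values of the other coordinates proves (d). ∎

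### B. Proof of the inversion formula

The lower bound on $G$ follows by averaging Lemma 1(a) over $Y$ and using (4). Next, the definition of $Y$ gives

$$\partial_av+v\,\partial_a\Lambda=(\partial_av+v\,\partial_a\Lambda_Y)-\sqrt{\tau N}\,\xi_av.\tag{8}$$

By (1) and (2), the left side has mean $N(G\theta_a-b_a)$. The last term has mean zero because $\xi$ is independent of $m$.

On $\{Y\in Q_3\}$, the term in parentheses has exponentially small conditional mean by Lemma 1(d). Its second moment is at most $CN^3$ by (8), so Cauchy–Schwarz and (4) control the complementary event. Hence

$$|G\theta_a-b_a|\le Ce^{-cN}.\tag{9}$$

Multiplication by $G^{-1}$ costs a factor $CN^{p-1}$, which is absorbed by decreasing $c$. This proves Theorem 1. ∎

## III. Robustness of the inversion for arbitrary couplings

Let $m^{(1)},\dots,m^{(M)}$ be the magnetizations of $M$ independent configurations. Define $\widehat G$ and $\widehat b_a$ by replacing $\omega$ in (2) with the sample average, and set

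$$\widehat\theta_a=\widehat G^{-1}\widehat b_a .\tag{10}$$

If $\widehat G$ is singular, put $\widehat\theta=0$. For $r\ge2$ one may project $\widehat\theta$ orthogonally onto $\Theta$, which cannot increase the error. Computing (10) requires no clustering, iteration or partition function.

**Theorem 2.** *For every $M\ge1$,*

$$\sup_{|\theta|\le B}\mathbb E\min\{1,|\widehat\theta-\theta|^2\}\le C\Big(\frac{N^{p-2}}{M}+e^{-cN}\Big).$$

*Conversely, every estimator $\widetilde\theta$ based on the $M$ configurations satisfies*

$$\sup_{|\theta|\le B}\mathbb E\min\{1,|\widetilde\theta-\theta|^2\}\ge c\min\Big\{1,\frac{N^{p-2}}M\Big\}.$$

Thus (10) is minimax optimal up to a constant for all $M\le e^{cN}$. As $N\to\infty$, uniformly consistent reconstruction is possible if and only if $M/N^{p-2}\to\infty$.

A metastable peak can dominate some directions of $G$ while being too rare to appear in the sample. The proof therefore compares $\widehat G$ with a conditional expectation instead of with $G$.

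*Proof of the upper bound.* Suppose first that $M\le e^{c_0N/2}$. Attach independent noise $\xi^{(l)}$ to each observation, giving variables $Y^{(l)}$. By (4), the event $A$ that all $Y^{(l)}$ lie in $Q_3$ has probability at least $1-Ce^{-cN}$. Put

$$\widetilde G=\frac1M\sum_l\langle vv^T\rangle_{Y^{(l)}} .$$

On $A$, Lemma 1(a) gives $\widetilde G\succeq cN^{1-p}\,\mathrm{Id}$.

Condition on the $Y^{(l)}$ and assume that $A$ holds. The $m^{(l)}$ remain independent. The entries $f_j$ of $\widetilde G^{-1/2}v$ are now fixed polynomials with

$$\|f_j\|^2\le CN^{p-1},\qquad \frac1M\sum_l\langle f_j^2\rangle_{Y^{(l)}}=1 .$$

The matrix $\widetilde G^{-1/2}\widehat G\,\widetilde G^{-1/2}$ has conditional mean $\mathrm{Id}$, and its entries are the sample averages of $f_jf_k$. Lemma 1(c), applied to $f_j\pm f_k$, bounds their conditional variances by $CN^{p-2}/M$. By Chebyshev's inequality, the event $A'=A\cap\{\widehat G\succeq\widetilde G/2\}$ satisfies

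$$1-\mathbb P(A')\le C\big(N^{p-2}/M+e^{-cN}\big).\tag{11}$$

Averaging (8) over the sample gives $\widehat G\theta_a-\widehat b_a=S-T$, where

$$S=\frac1{NM}\sum_l\big(\partial_av+v\,\partial_a\Lambda_{Y^{(l)}}\big)(m^{(l)}),\qquad T=\frac{\sqrt\tau}{M\sqrt N}\sum_l\xi_a^{(l)}v(m^{(l)}).$$

Conditionally on the $Y^{(l)}$, parts (b) and (d) of Lemma 1 bound the variance and mean of each entry of $\widetilde G^{-1/2}S$. They give

$$\mathbb E\big[S^T\widetilde G^{-1}S;\,A\big]\le\frac C{NM}+Ce^{-cN}.$$

Conditionally on the $m^{(l)}$ instead, $T$ is a centered Gaussian vector with covariance $\tau\widehat G/(NM)$. Hence

$$\mathbb E\big[T^T\widehat G^{-1}T;\,\widehat G\text{ invertible}\big]\le\frac C{NM}.$$

On $A'$ we have

$$|\widehat\theta_a-\theta_a|^2\le CN^{p-1}\big(S^T\widetilde G^{-1}S+T^T\widehat G^{-1}T\big).$$

Taking expectations and adding (11) proves the bound in this case.

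Now let $M>e^{c_0N/2}$. The entries of $\widehat G-G$ and $\widehat b_a-b_a$ have variance at most $C(\log N)^2/M$. Outside an event of probability $Ce^{-cN}$, they are all at most $e^{-c_0N/8}$ in modulus. Then $\widehat G\succeq G/2\succeq cN^{1-p}\,\mathrm{Id}$, and (9) gives $|\widehat\theta-\theta|\le Ce^{-cN}$.

*Proof of the lower bound.* We use the following consequence of Pinsker's inequality [18]. If the laws of the data under $\theta$ and $\theta'$ have relative entropy at most $1/2$, then under one of them any given estimator errs by at least $|\theta-\theta'|/2$ with probability at least $1/4$.

Compare $U=0$ with $U'=\epsilon m_1^p$. Under $U=0$, the variable $\zeta=\sqrt Nm_1$ satisfies $\mathbb P(|\zeta|>t)\le2e^{-\alpha t^2/2}$. Put $W=NU'=\epsilon N^{1-p/2}\zeta^p$. Since $|m_1|\le1$, we also have $|W|\le\epsilon\zeta^2$. For $\epsilon\le\alpha/4$ the relative entropy per configuration is

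$$\log\mathbb Ee^W-\mathbb EW\le\mathbb E\big(W^2e^{|W|}\big)\le C\epsilon^2N^{2-p}.$$

Taking $\epsilon=c\min\{1,\sqrt{N^{p-2}/M}\}$ with $c$ small completes the proof. ∎

## IV. Optimal error for regular, critical and coexisting solutions

We now fix $U$ and the proportions $\alpha_a$. Constants, including the lower bound on $N$, may depend on them. Put

$$\phi(m)=U(m)-\sum_a\alpha_aI(m_a),\qquad I(s)=\frac{1+s}2\log\frac{1+s}2+\frac{1-s}2\log\frac{1-s}2,$$

and $\Delta=\max\phi-\phi$. The *phases* are the global maximizers of $\phi$. They lie in $(-1,1)^r$ because $I'$ diverges at the endpoints. We assume:

**(H)** There are finitely many phases $x_1,\dots,x_k$. Near each $x_i$ there are smooth coordinates $z$, centered at $x_i$, in which $\Delta=\sum_az_a^{2\nu_{ia}}$ with integers $\nu_{ia}\ge1$.

For $r=1$, analyticity shows that (H) holds for every $U$. For general $r$, the Morse and splitting lemmas give (H) whenever the phases are isolated and each Hessian has at most one zero eigenvalue.

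Let $\kappa_i$ be the vector with entries $\kappa_{ia}=1/(2\nu_{ia})$, and set

$$\delta_i=\sum_a\kappa_{ia}-\min_j\sum_a\kappa_{ja},\qquad\delta=\max_i\delta_i .$$

For $V\in\mathcal P_p$, let $V_{i\beta}$ be its Taylor coefficient of $z^\beta$ at $x_i$. Define

$$o_i(V)=\min\{\beta\cdot\kappa_i:V_{i\beta}\ne0\},\qquad \gamma=\max_{V\text{ nonconstant}}\ \min_i\Big(o_i(V)+\frac{\delta_i}2\Big).\tag{12}$$

The exponent $\gamma$ measures how flat a change of the energy can be at all phases simultaneously. A nonzero $V\in\mathcal P_p$ vanishes to order at most $p$ in any coordinates, so $o_i(V)\le p/2$. Hence only finitely many values occur in (12), and $0\le\gamma\le p/2$. Finally put

$$\varepsilon=N^{\gamma-1}M^{-1/2},\qquad R_N=N^{\delta/2}+N^{\gamma-1}.$$

Let $\theta^{\rm ML}$ maximize the exact finite-size likelihood over $\Theta$. The log-likelihood is strictly concave for large $N$. The Fisher information $\mathcal F_N$ is the quadratic form on $\Theta$ that assigns $N^2\mathrm{Var}_\omega(V)$ to the couplings of $V$.

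**Theorem 3.** *Assume (H).*

(i) *If $0<\rho\le c\sqrt M/R_N$, then with probability at least $1-Ce^{-c\rho^2}$ the estimator $\theta^{\rm ML}$ exists and $|\theta^{\rm ML}-\theta|\le C\rho\,\varepsilon$.*

(ii) *If $M\ge N^\delta$, there is $\theta'\in\Theta$ with $|\theta'-\theta|\asymp\min\{1,\varepsilon\}$ such that every estimator errs by at least $|\theta'-\theta|/2$, with probability at least $1/4$, under $\theta$ or under $\theta'$.*

(iii) *If $N\to\infty$ and $M/R_N^2\to\infty$, then $\sqrt M\,\mathcal F_N^{1/2}(\theta^{\rm ML}-\theta)$ converges in law to a standard Gaussian vector.*

(iv) *Suppose that $k=1$ and $\nu_{1a}=\nu$ for all $a$. Then $\gamma=p/(2\nu)$, and the explicit estimator (10) satisfies*

$$\mathbb E\big[|\widehat\theta-\theta|^2;\,A\big]\le C(\varepsilon^2+e^{-cN})$$

*for an event $A$ of probability at least $1-C/M$.*

### A. Polynomial observables near the phases

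Let $\kappa_*=\min_{i,a}\kappa_{ia}$ and $L=p/(2\kappa_*)$, an integer at least $p$. Put

$$[V]_i=\max_{|\beta|\le L}N^{-\beta\cdot\kappa_i}|V_{i\beta}| .$$

**Lemma 2.** *For $V\in\mathcal P_p$,*

$$\omega(V^2)\asymp\sum_iN^{-\delta_i}[V]_i^2\ge cN^{-2\gamma}\|V\|^2.\tag{13}$$

*Put $\lambda=N\omega(V^2)^{1/2}$. If $\omega(V)=0$ and $\lambda R_N\le c$, then*

$$\omega\big(|NV|^3e^{N|V|}\big)\le CR_N\lambda^3,\qquad \big|\log\omega(e^{NV})-\lambda^2/2\big|\le CR_N\lambda^3.\tag{14}$$

*Proof.* Choose small disjoint coordinate boxes $D_i$ around the phases, on which $\Delta\le1$. Stirling's formula gives $e^\Lambda\asymp N^{-r/2}e^{N\phi}$ on these boxes. At every lattice point $e^\Lambda\le e^{N\phi}$, and outside the boxes $\Delta\ge c$.

On $D_i$ put $t_a=N^{\kappa_{ia}}z_a$, so that $N\Delta=\sum_at_a^{2\nu_{ia}}$. In the coordinates $t$, a lattice cell has diameter $O(N^{-1/2})$ and volume comparable to $N^{\sum_a\kappa_{ia}-r}$. Comparing lattice sums with integrals, as for (6), gives

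$$\mathbb P(m\in D_i)\asymp N^{-\delta_i},\qquad \omega\big(e^{3N\Delta/4}\mid D_i\big)\le C,\qquad \omega\big(g(t)^2\mid D_i\big)\asymp\|g\|^2\tag{15}$$

for polynomials $g$ of degree at most $L$. The complement of the boxes contributes at most $Ce^{-cN}$ to $\omega(e^{N\Delta/2})$.

The coefficients $V_{i\beta}$ with $|\beta|\le p$ determine $V$, so $[V]_i\ge cN^{-p/2}\|V\|$ for each $i$. On $D_i$,

$$V=\sum_{|\beta|\le L}V_{i\beta}z^\beta+O\big(\|V\|\,|z|^{L+1}\big).\tag{16}$$

The sum is a polynomial in $t$ whose largest coefficient has modulus $[V]_i$. Since $L\kappa_*=p/2$, the remainder is $O(N^{-\kappa_*}[V]_i|t|^{L+1})$. With (15), this proves the first relation in (13).

By (12), the linear functionals $V\mapsto V_{i\beta}$ with $\beta\cdot\kappa_i+\delta_i/2\le\gamma$ vanish simultaneously only at $V=0$. They all have $|\beta|\le L$, because $\gamma\le p/2$. One of them therefore has modulus at least $c\|V\|$, which proves the second relation.

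For (14), note that $|z^\beta|\le\Delta^{\beta\cdot\kappa_i}$. In (16), the terms with $\beta\cdot\kappa_i<1$ are at most $[V]_i(1+N\Delta)$ in modulus. The other terms and the remainder are $O(\|V\|\Delta)$. Outside the boxes, too, $|V|\le C\|V\|\Delta$. From (13),

$$N[V]_i\le CN^{\delta_i/2}\lambda,\qquad\|V\|\le CN^{\gamma-1}\lambda .$$

Consequently, if $\lambda R_N$ is small enough, then everywhere

$$N|V|\le C\lambda R_N(1+N\Delta)\le\tfrac12(1+N\Delta).$$

We also have $|V|\le C[V]_i(1+|t|)^{L+1}$ on $D_i$. Using (15), we obtain

$$\omega\big(|NV|^3e^{N|V|}\big)\le C\sum_iN^{-\delta_i}(N[V]_i)^3+Ce^{-cN}\|V\|^3\le CN^{\delta/2}\lambda^3 .$$

Hence $\omega(e^{NV})=1+\lambda^2/2+O(R_N\lambda^3)$. Taking logarithms completes the proof. ∎

### B. Proof of Theorem 3

(i) For $t\in\Theta$, let $V_t$ be the polynomial with $\omega(V_t)=0$ and couplings $M^{-1/2}\mathcal F_N^{-1/2}t$. It has $\lambda=|t|/\sqrt M$, and by (13) its couplings have norm at most $C\varepsilon|t|$. Define the random vector $X$ by $t\cdot X=\sum_lNV_t(m^{(l)})$.

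By (14), for $|t|\le c\sqrt M/R_N$ the log-likelihood ratio of $U+V_t$ to $U$ is

$$\mathcal L(t)=t\cdot X-M\log\omega(e^{NV_t})=t\cdot X-\frac{|t|^2}2+O\Big(\frac{R_N|t|^3}{\sqrt M}\Big).\tag{17}$$

Decrease $c$ so that the remainder is at most $|t|^2/4$ in modulus. In this range $\mathbb Ee^{t\cdot X}\le e^{|t|^2}$. Chernoff's bound in each coordinate gives $\mathbb P(|X|\ge\rho/4)\le Ce^{-c\rho^2}$.

If $|X|<\rho/4$, then $\mathcal L(t)<0=\mathcal L(0)$ on the sphere $|t|=\rho$. By concavity, the global maximizer $\widehat t$ exists and $|\widehat t|<\rho$. This proves (i).

(ii) Fix a polynomial $V^*$ attaining the maximum in (12). By (13), $\omega((V^*)^2)\le CN^{-2\gamma}$. Center it and rescale it to obtain $V$ with couplings of norm $c'\min\{1,\varepsilon\}$. Then

$$\lambda\le Cc'\min\{N^{1-\gamma},M^{-1/2}\}.$$

Since $M\ge N^\delta$, we have $\lambda R_N\le Cc'$. For small $c'$, (14) bounds the relative entropy between the laws of the data under $U$ and $U+V$ by

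$$M\log\omega(e^{NV})\le M\lambda^2\le1/2 .$$

The two-point bound of Section III applies.

(iii) The vector $X$ is $M^{-1/2}$ times a sum of $M$ independent centered vectors with identity covariance. By (14) and homogeneity, their third absolute moments are $O(R_N)$. Lyapunov's theorem shows that $X$ is asymptotically standard Gaussian.

By the proof of (i), $\widehat t$ is bounded in probability. The inequality $\mathcal L(\widehat t)\ge\mathcal L(X)$ and (17) then give, with probability tending to one,

$$|\widehat t-X|^2\le CR_NM^{-1/2}\big(|\widehat t|^3+|X|^3\big).$$

The right side tends to zero in probability. Since $\widehat t=\sqrt M\,\mathcal F_N^{1/2}(\theta^{\rm ML}-\theta)$, this proves (iii).

(iv) Put $\kappa=1/(2\nu)$. Here $o_1(V)$ is $\kappa$ times the ordinary vanishing order, so $\gamma=p\kappa$.

We have $\Delta\asymp|m-x_1|^{2\nu}$. Put $w=N^\kappa(m-x_1)$, which has bounded moments by the proof of Lemma 2. For $f\in\mathcal P_{p-1}$ write $f(m)=g(w)$. The Riemann-sum argument for (6) gives

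$$\omega(f^2)\asymp\|g\|^2\ge cN^{-2(p-1)\kappa}\|f\|^2,\qquad \omega(f^4)\le C\omega(f^2)^2.\tag{18}$$

By the second estimate and Chebyshev's inequality, $A=\{\widehat G\succeq G/2\}$ has probability at least $1-C/M$.

On $D_1$, the expansion $\Psi(1+s)=\log s+O(1/s)$ gives $\nabla\Lambda=N\nabla\phi+O(1)$, and $|\nabla\phi|\le C|m-x_1|^{2\nu-1}$. Outside $D_1$ we have $|w|\ge cN^\kappa$ and $|\nabla\Lambda|\le CN\log N$. Thus $|\nabla\Lambda|\le CN^\kappa(1+|w|^{2\nu})$ everywhere, and

$$\omega\big((\partial_af+f\partial_a\Lambda)^2\big)\le CN^{2\kappa}\omega(f^2).$$

Apply this to the entries of $G^{-1/2}v$, and use (9) for the mean. We obtain

$$\mathbb E\big|G^{-1/2}(\widehat G\theta_a-\widehat b_a)\big|^2\le CN^{2\kappa-2}/M+Ce^{-cN}.$$

On $A$, by (18), $|\widehat\theta_a-\theta_a|^2$ is at most $CN^{2(p-1)\kappa}$ times the quantity inside this expectation. This proves (iv). ∎

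### C. The cubic model

For the model of [1],

$$\phi''''(m)=-\frac{2+6m^2}{(1-m^2)^3}<0 .$$

By Rolle's theorem, $\phi'$ has at most three zeros counted with multiplicity. There are therefore only three possibilities, whose locations in parameter space are described in [6]. All have $\delta=0$.

A nonzero cubic polynomial can have a triple zero at one point, or simple zeros at two points, but it cannot have two double zeros. This determines $\gamma$, and Theorem 3 gives the following.

**Corollary.** *At every point $(K,J,h)$, the optimal order of the error of joint reconstruction, in the sense of Theorem 3(i)–(ii), is:*

| Phases | $\gamma$ | Optimal error | Range |
|---|---|---|---|
| One, nondegenerate (regular) | $3/2$ | $N^{1/2}M^{-1/2}$ | $M\ge CN$ |
| One, quartic (critical) | $3/4$ | $N^{-1/4}M^{-1/2}$ | $M\ge C$ |
| Two, nondegenerate (coexistence) | $1/2$ | $N^{-1/2}M^{-1/2}$ | $M\ge C$ |

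*Maximum likelihood attains all three rates. The empirical version of formula (3) attains the first two for $M\le e^{cN}$.*

At a regular point, Theorem 3(ii) also shows that the error cannot tend to zero, locally uniformly, while $M/N$ stays bounded. Increasing $N$ to suppress a metastable peak, as suggested in [1], therefore requires a proportional increase of $M$.

At the critical point $(K,J,h)=(0,1,0)$, odd moments vanish. With exact finite-size averages, the formulas of [1] then return $1-1/\chi_N$ for $J$, where $\chi_N=N\omega(m^2)$. By (13), $\chi_N\asymp N^{1/2}$. They thus have a negative bias of order $N^{-1/2}$, in agreement with the underestimate observed in [1]. The corresponding error of (3) is $O(e^{-cN})$.

### D. Several populations

Suppose all phases are nondegenerate. Then $\delta=0$ and $\gamma=s/2$, where $s$ is the largest integer such that some nonzero polynomial of degree at most $p$ vanishes to order at least $s$ at every phase. The optimal error is

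$$N^{s/2-1}M^{-1/2},\qquad M\ge C\max\{1,N^{s-2}\}.$$

For one population with $k$ phases, $s=\lfloor p/k\rfloor$.

In general, $s=p$ if and only if the phases lie in an affine hyperplane. Indeed, if a nonconstant affine function vanishes at all phases, its $p$-th power vanishes there to order $p$. Conversely, if a nonzero $V\in\mathcal P_p$ vanishes to order $p$ at every phase, then one of its derivatives of order $p-1$ is such an affine function. Coexistence of nondegenerate phases therefore improves on the worst-case rate exactly when they affinely span $\mathbb R^r$, which requires at least $r+1$ phases.

## V. Conclusion

One linear formula inverts mean-field Ising models of any fixed order and number of populations throughout their phase diagrams. Its finite-size error is exponentially small, and its worst-case statistical error is optimal for $M\le e^{cN}$. Under (H), the optimal error at an individual point is governed by the exponent (12).

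The constants in Theorem 3 depend on the point, so that theorem does not describe the crossover between regimes. It also leaves out multi-populated models that violate (H). Theorems 1 and 2 hold in both situations. At coexistence we have proved the faster rate only for maximum likelihood, and it remains open whether a closed formula attains it.

## References

[1] P. Contucci, G. Osabutey and C. Vernia, *The inverse problem beyond two-body interaction: the cubic mean-field Ising model*, arXiv:2210.03260.

[2] H. C. Nguyen and J. Berg, arXiv:1204.5375; A. Decelle and F. Ricci-Tersenghi, arXiv:1501.03034.

[3] M. Fedele and C. Vernia, *Inverse problem for multi-species mean field models in the low temperature phase*, arXiv:1701.04040.

[4] M. Ballesteros, G. Franco Cordova, F. Guillen and G. Toth, *Reconstructing the probability measure of a multi-group Curie-Weiss model with interacting groups*, arXiv:2607.21662.

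[5] P. Contucci, E. Mingione and G. Osabutey, *Limit theorems for the cubic mean-field Ising model*, arXiv:2303.14578.

[6] V. H. Can and V. T. Dang, *Phase diagram and fluctuations in the cubic mean field Ising model*, arXiv:2610.25653.

[7] F. Comets and B. Gidas, Ann. Statist. **19**, 557 (1991).

[8] S. Mukherjee, J. Son and B. B. Bhattacharya, arXiv:2005.03631.

[9] V. H. Can and A. Röllin, arXiv:2312.07313.

[10] P. Ghosal and S. Mukherjee, *Joint estimation of parameters in Ising model*, arXiv:1801.06570.

[11] S. Mukherjee, A. Sen and Q. Wu, *Joint parameters estimation in cubic tensor model*, arXiv:2607.29619.

[12] I. Mastromatteo and M. Marsili, *On the criticality of inferred models*, J. Stat. Mech. P10012 (2011).

[13] L. Cobb, P. Koppstein and N. H. Chen, J. Amer. Statist. Assoc. **78**, 124 (1983).

[14] A. Hyvärinen, J. Mach. Learn. Res. **6**, 695 (2005).

[15] F. Koehler, A. Heckett and A. Risteski, arXiv:2210.00726; C. Pabbaraju *et al.*, arXiv:2306.01993; D. Smedira *et al.*, arXiv:2605.14168.

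[16] L. N. Trefethen and J. A. C. Weideman, SIAM Rev. **56**, 385 (2014).

[17] R. Eldan, Geom. Funct. Anal. **23**, 532 (2013).

[18] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Chapter 2.
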